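\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uplat}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\SLE}{\text{SLE}}
\newcommand{\ann}{\mathcal{A}}

\begin{document}

\title{The critical point of the $\lambda$-SAW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\lambda$-SAW is the self-avoiding walk on $\Z^2$ weighted by a fugacity and by the exponential of $\lambda$ times the measure of the random walk loops that it meets. Kozdron and Lawler introduced it as a lattice model for $\SLE_\kappa$, and conjectured that it has a critical fugacity at which the total mass of walks from $0$ to $N$ in the half plane has neither exponential growth nor exponential decay. We prove this for every $\lambda \ge 0$. The critical mass is at least $\exp\{-N^{o(1)}\}$ and at most $CN^{-c\lambda}$. Bounds of the same kind hold for mutually avoiding paths, and the phase transition is continuous. For $\lambda>0$ we also show that the weighted number of $n$-step walks is within a factor $\exp\{n^{o(1)}\}$ of a pure exponential, and that with high probability a critical walk in a square of side $N$ has at most $N^{o(1)}$ crossings at any location and scale.
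\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution with $\kappa\le 4$ responds to a change of domain through the Brownian loop measure~\cite{restriction}. Kozdron and Lawler~\cite{KL} based their configurational measures on this rule, and ended their paper with a lattice model that obeys it by definition. The model is meant to give $\SLE_\kappa$ for all $\kappa \le 4$ from a single formula. It contains a parameter that has to be tuned, and our purpose is to prove that the tuning is possible.

For $A\subsetneq\Z^2$ and a self-avoiding walk $\omega$ with $|\omega|$ steps, let $m(A;\omega)$ be the random walk loop measure of the loops in $A$ that meet $\omega$. The {\em $\lambda$-SAW} gives $\omega$ the weight
\begin{equation}\label{weight}
   w_A(\omega)=\exp\{-r|\omega|+\lambda\, m(A;\omega)\}.
\end{equation}
Let $\uplat=\{(x,y)\in\Z^2:y>0\}$. An {\em arc} is a self-avoiding walk of at least two steps whose endpoints are on the horizontal axis and whose other vertices are in $\uplat$. For $N\ge1$ we write $W_r(N)$ for the sum of $w_\uplat$ over the arcs from $(0,0)$ to $(N,0)$. For $\lambda\ge-1/2$, three conjectures of increasing strength are made in~\cite[Section~6]{KL}.
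\begin{itemize}
\item For a suitable $r=r_\lambda$, there is no exponential growth or decay of $W_r(N)$ in $N$.
\item At this value, $W_r(N)\sim CN^{-2b}$ for some exponent $b$.
\item The scaling limit is $\SLE_\kappa$, where $\lambda=(6-\kappa)(8-3\kappa)/(4\kappa)$.
\end{itemize}
The value $\lambda=1$ is the loop-erased walk, for which $r_1=\log4$ and the model is solvable~\cite{KL,LSWlerw}. The value $\lambda=0$ is the usual self-avoiding walk. Later accounts of the model, such as~\cite{KenL}, take the existence of the critical value as an assumption. We know of no published proof of the first conjecture for any $\lambda\notin\{0,1\}$, or even of a proof that $W_r(N)$ is finite at the transition.

We prove the first conjecture for $\lambda\ge0$, together with one half of the power law. Let
\begin{equation}\label{rdef}
   c_n=\sum_{\omega_0=0,\ |\omega|=n} e^{\lambda\, m(\Z^2\setminus\{0\};\,\omega)},
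   \;\;\;\;\;\; r_\lambda=\lim_{n\to\infty}\frac1n\log c_n ,
\end{equation}
where the sum is over self-avoiding walks; the limit exists by Section~\ref{weightsect}. Our error terms involve the function
\[  \psi(N)=\exp\Big\{\sqrt{\log N\,\log\log N}\Big\}, \;\;\;\; N\ge16, \]
with $\psi(N)=\psi(16)$ for $N<16$. Every fixed power of $\psi(N)$ is $N^{o(1)}$.

\begin{theorem}\label{main}
There is an absolute constant $c_1>0$ such that the following hold for every $\lambda\ge0$, with $C$ depending only on $\lambda$.
\begin{itemize}
\item \textbf{Critical Point.} For all $N\ge1$,
\[   \exp\{-\psi(N)^C\}\le W_{r_\lambda}(N)\le C\,N^{-c_1\lambda}. \]
\item \textbf{Subcritical Phase.} If $r>r_\lambda$, then $W_r(N)\le e^{-(r-r_\lambda)N}$. The rate of decay vanishes at the critical point: as $r\downarrow r_\lambda$,
\[   \limsup_{N\to\infty}\Big[-\frac1N\log W_r(N)\Big]\le (r-r_\lambda)^{1/2-o(1)} . \]
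\item \textbf{Supercritical Phase.} If $r<r_\lambda$, then $W_r(N)=\infty$ for all $N \ge 1$.
\end{itemize}
\end{theorem}

We allow $\lambda=0$ because it costs nothing, but our interest is in $\lambda>0$, which corresponds to $\kappa<8/3$. The lattice version of the configurational measure on $k$ paths gives a $k$-tuple of disjoint arcs the weight
\[ \exp\{-r(|\omega^1|+\cdots+|\omega^k|)+\lambda\, m(\uplat;\omega^1\cup\cdots\cup\omega^k)\}. \]
It is critical at the same value of $r$.

\begin{theorem}\label{multiple}
Let $\lambda\ge0$ and $r=r_\lambda$. Let $x_1<\cdots<x_k<y_k<\cdots<y_1$ be integers in $[0,N]$ whose consecutive differences are at least $\eps N$. The total mass of the $k$-tuples of disjoint arcs joining $(x_j,0)$ to $(y_j,0)$, $1\le j\le k$, lies between $\exp\{-\psi(N)^C\}$ and $CN^{-c_1k\lambda}$, where $C=C(\lambda,k,\eps)$.
\end{theorem}

When $\lambda>0$, nearby strands repel each other, and this lets us control walks with free endpoints as well. Distances and diameters will always be measured in the $\ell^\infty$ norm. We call a walk {\em $k$-crowded} if, for some integer $t\ge1$, it has $k$ edge-disjoint subwalks of diameter at least $t$ whose union has diameter less than $2t$.

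\begin{theorem}\label{free}
Let $\lambda>0$ and $r=r_\lambda$. There are $c,C>0$, depending only on $\lambda$, with the following properties.
\begin{itemize}
\item \textbf{Counting.} For all $n$, $\;1\le c_n\,e^{-r_\lambda n}\le\exp\{\psi(n)^C\}$.
\item \textbf{Bounded Domains.} If $\diam A\le N$, the $w_A$-mass of all the self-avoiding walks in $A\cup\p A$ that start at a given point of $\p A$ is at most $\exp\{\psi(N)^C\}$.
\item \textbf{Crossings.} Let $A=\{0<x<N,\ |y|<N/2\}$, and let $\Prob_N$ be the probability measure proportional to $w_A$ on self-avoiding excursions in $A$ from $(0,0)$ to $(N,0)$. Then
\[  \Prob_N\{\omega\text{ is $k$-crowded}\}\le e^{-ck^2} \;\;\;\text{ for all } k\ge\psi(N)^C. \]
\end{itemize}
\end{theorem}

These results stop short of the full conjectures. We do not treat $-1/2\le\lambda<0$, our lower bound is not a power of $N$, and we do not construct a scaling limit.

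For comparison, at $\lambda=0$ the bound of Hammersley and Welsh~\cite{HW} is $c_ne^{-r_0n}\le e^{C\sqrt n}$. It was improved along a subsequence in~\cite{DGHM}, and recently to $\exp\{o(n^{1/3})\}$ by Lu~\cite{Lu}. On the hexagonal lattice, finiteness of the critical boundary two-point function and polynomial decay of the bridge mass follow from an exact identity~\cite{DS,KP}. No such identity is available here.

The renewal structure that underlies the theory at $\lambda=0$ is also missing. Cutting a walk produces pieces that are weighted in the whole plane. Gluing walks requires pieces that are weighted in a domain with a wall. For a piece of size $h$, these two weights can differ by a factor that is exponential in $h$. We reconcile them by an induction on scales. A connector of size $h/M$ keeps the wall away from a piece of size $h$, and this gives an upper bound at scale $h$. A continuity argument turns the upper bound into a lower bound, from which we build connectors of size $h$.

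Several ingredients have classical sources. Lemma~\ref{prefix} is the Kraft-McMillan inequality~\cite{McM} applied to bridges, and it replaces Kesten's identity for irreducible bridges~\cite{Kesten}. Comparisons of polygons with bridges appear in~\cite{Madras,Hammond}. Lemma~\ref{diverge} is the decomposition of~\cite{HW}. The splitting of a bridge at a backtrack in Proposition~\ref{bootstrap} goes back to Chayes and Chayes~\cite{CC}, and the continuity argument there is modelled on the bootstrap of the lace expansion; see~\cite{MS} for both. Building blocks are assembled from reflected bridges in~\cite{DKY}.

\section{Preliminaries}

\subsection{Walks and weights}\label{weightsect}

We fix $\lambda\ge0$. From now on a {\em walk} is a self-avoiding nearest neighbor path, possibly with no steps. Loops need not be self-avoiding. We write $\oplus$ for concatenation, and $\Lambda_t(v)$ for the set of lattice points within distance $t$ of $v$. The weight of a family of walks is the sum of the weights of its members, and these start at the origin unless we place them elsewhere. Constants $C$ may depend on $\lambda$ and may change from line to line.

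The loop measure is obtained by giving each rooted nearest neighbor loop of $n\geq 2$ steps the mass $4^{-n}/n$ and then forgetting the root. The loops in $A$ through $v$ have mass $\log G_A(v,v)$, where $G_A$ is the Green's function~\cite[Chapter~9]{LL}. In particular, for a vertex $u$ of $\omega$ the quantity
\[  m_u(\omega)=m(\Z^2\setminus\{u\};\omega) \]
is finite. It does not depend on the choice of $u\in\omega$. Indeed, $m_u(\omega)-m_v(\omega)$ is the mass of the loops through $v$ that avoid $u$, minus the mass of the loops through $u$ that avoid $v$, and a point reflection exchanges these two sets. We define the {\em free weight}
\[  w(\omega)=\exp\{-r|\omega|+\lambda\,m_u(\omega)\}. \]
It is invariant under reversal and under the symmetries of the lattice. We will use three rules.

\begin{itemize}
\item \textbf{Cutting.} $w(\omega\oplus\omega')\le w(\omega)\,w(\omega')$. To see this, take $u$ to be the common vertex.
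\item \textbf{Monotonicity.} $w_A(\omega)$ increases with $A$, and $w_A(\omega)\le w(\omega)$ if some vertex of $\omega$ is outside $A$.
\item \textbf{Gluing.} Let $\omega=\omega^1\oplus\cdots\oplus\omega^p$ and $A_1,\ldots,A_p\subset A$. Suppose that for each $i\ne j$, either $A_i\cap\omega^j=\emptyset$ or $A_j\cap\omega^i=\emptyset$. Then
\[  w_A(\omega)\ge\prod_{i=1}^p w_{A_i}(\omega^i). \]
This holds because no loop is counted twice on the right. The same is true when the $\omega^i$ are the pieces of a tuple of walks.
\end{itemize}

By cutting, $1\le c_{n+n'}\le c_nc_{n'}$. Hence the limit in~(\ref{rdef}) exists, $0\le r_\lambda<\infty$, and $c_n\ge e^{r_\lambda n}$. The free weight of all walks,
\[  \chi(r)=\sum_{n\ge0}c_n\,e^{-rn}, \]
is therefore finite for $r>r_\lambda$ and tends to infinity as $r\downarrow r_\lambda$.

\subsection{Two estimates for the loop measure}

For an integer $t\ge1$, let $\ann(v,t)$ be the set of loops in $\Lambda_{3t}(v)\setminus\Lambda_t(v)$ with nonzero winding number about $v$. Such a loop meets every walk that has one vertex in $\Lambda_t(v)$ and another outside $\Lambda_{3t}(v)$.

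\begin{lemma}\label{annulus}
There is an absolute constant $c_0>0$ such that $\ann(v,t)$ has mass at least $c_0$ for all $v$ and $t$.
\end{lemma}

\begin{proof}
The mass is positive for each $t$, so we may assume that $t$ is large. Consider roots within distance $t/10$ of $v+(2t,0)$ and even lengths $n\in[t^2,2t^2]$. There are of order $t^4$ such pairs. By the local central limit theorem, the rooted loops with a given root and length have mass of order $t^{-4}$. By the invariance principle for random walk bridges, a proportion of them that is bounded away from zero belongs to $\ann(v,t)$.
\end{proof}

\begin{lemma}\label{bigloops}
Let $h\ge2$ and $1\le s\le h$ be integers, and let $u$ be a vertex of a walk $\omega$ with $\diam\omega\le h$. The loops of diameter at least $s$ that meet $\omega$ and avoid $u$ have mass at most $C(h/s)^2\log h$.
\end{lemma}

\begin{proof}
Let $t=\lfloor s/7\rfloor$, and cover $\omega$ by at most $C(h/s)^2$ boxes $\Lambda_t(v)$, each of which meets $\omega$. A loop of diameter at least $s$ cannot stay in $\Lambda_{3t}(v)$. It is therefore enough to show, for one such $v$, that the loops which meet $\Lambda_t(v)$, leave $\Lambda_{3t}(v)$, and avoid $u$ have mass at most $C\log h$.

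A {\em round trip} is a path that starts in $\Lambda_t(v)$, leaves $\Lambda_{3t}(v)$, and stops at its next visit to $\Lambda_t(v)$. Let $Q(a,a')$ be the probability that simple random walk from $a$ ends its first round trip at $a'$ without having visited $u$. Each of our loops consists of $j\ge1$ round trips. Rooting it at the start of one of them shows that the mass in question is $\sum_{j\ge1}\tr(Q^j)/j$.

By the Harnack inequality, the hitting distributions of $\Lambda_t(v)$ from the points at distance $3t+1$ from $v$ are comparable to each other. Thus $Q(a,a')\le C\nu(a')$ for a probability measure $\nu$ on $\Lambda_t(v)$. Start a random walk from $\nu$, and let $J$ be the number of round trips that it completes before it hits $u$. Then
\[  \tr(Q^j)\le C\sum_{a,a'}\nu(a)\,Q^{j-1}(a,a')= C\,\Prob\{J\ge j-1\}. \]
By Jensen's inequality, the mass is at most $C(1+\log(1+\E J))$. Finally, $J$ is at most the number of visits to $\Lambda_t(v)$ before hitting $u$, so
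\[  \E J\le\sum_{a\in\Lambda_t(v)\setminus\{u\}}G_{\Z^2\setminus\{u\}}(a,a)\le Ch^2\log h. \qedhere \]
\end{proof}

Let $\omega[s]$ be the set of lattice points at distance less than $s$ from $\omega$. A loop that meets $\omega$ and leaves $\omega[s]$ has diameter at least $s$. So, under the assumptions of the lemma,
\begin{equation}\label{local}
   w_{\omega[s]}(\omega)\ge w(\omega)\,\exp\{-C(h/s)^2\log h\}.
\end{equation}

\section{The upper bound}

\subsection{A prefix inequality}

A {\em bridge} of span $k\ge1$ is a walk from the origin that ends at height $k$ and whose vertices after the first have heights in $[1,k]$. For $p\in\{1,2\}$, a {\em $p$-bridge} is a $p$-tuple of bridges with the same span. The components may intersect each other. Its weight $w_\uplat$ is the product of the weights of the components, and $p$-bridges are concatenated componentwise. Gluing, with the domains $\uplat$ and $\{y>k\}$ when $\beta$ has span $k$, gives
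\begin{equation}\label{super}
   w_\uplat(\beta\oplus\beta')\ge w_\uplat(\beta)\,w_\uplat(\beta').
\end{equation}
A set $\mathcal S$ of $p$-bridges is {\em prefix-free} if $\beta\oplus\beta'\notin\mathcal S$ whenever $\beta\in\mathcal S$ and $\beta'$ is a $p$-bridge.

\begin{lemma}\label{prefix}
If $r\ge r_\lambda$ and $\mathcal S$ is prefix-free, then $w_\uplat(\mathcal S)\le1$. In particular, the bridges of any given span have weight at most $1$.
\end{lemma}

\begin{proof}
In a concatenation of $p$-bridges whose first factor has span $k$, that factor is obtained by stopping each component at its last visit to height $k$. So if two concatenations of elements of $\mathcal S$ coincide, then either their first factors are equal or one is a prefix of the other. The second case is excluded. By induction, different finite sequences in $\mathcal S$ have different concatenations. For $r>r_\lambda$,~(\ref{super}) and monotonicity now give
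\[  \sum_{j\ge1}w_\uplat(\mathcal S)^j\le\chi(r)^p<\infty, \]
so that $w_\uplat(\mathcal S)<1$. Monotone convergence gives the case $r=r_\lambda$.
\end{proof}

\subsection{Arcs}

\begin{proposition}\label{upper}
For all $N\ge1$ we have $W_{r_\lambda}(N)\le1$ and $W_{r_\lambda}(N)\le CN^{-c_1\lambda}$, where $c_1=c_0/(3\log3)$.
\end{proposition}

\begin{proof}
Let $r=r_\lambda$. Cut an arc $\omega$ from $(0,0)$ to $(N,0)$ at its first vertex $v$ of maximal height. This gives a bridge $\omega^1$ from $(0,0)$ to $v$ and, after reversal, a bridge $\omega^2$ from $(N,0)$ to $v$. Translating $\omega^2$ to the origin, we obtain a $2$-bridge that determines $\omega$.

The set of these $2$-bridges is prefix-free. Indeed, if a proper prefix came from another arc with the same endpoints, then $\omega^1$ and $\omega^2$ would share a vertex lower than $v$. Hence
\begin{equation}\label{pairs}
   \sum_\omega w_\uplat(\omega^1)\,w_\uplat(\omega^2)\le1 .
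\end{equation}
Also $w_\uplat(\omega)=w_\uplat(\omega^1)\,w_\uplat(\omega^2)\,e^{-\lambda g(\omega)}$, where $g(\omega)$ is the mass of the loops in $\uplat$ that meet both $\omega^1$ and $\omega^2$. This proves the first bound, and also the second when $\lambda=0$.

Let $\lambda>0$ and $t=\lceil N^{1/3}\rceil$. Suppose that $v$ has height $k>t$. For $j\ge0$ with $3^{j+1}<k$, the sets $\ann(v,3^j)$ are disjoint and are counted in $g(\omega)$. So $g(\omega)\ge c_0(\log_3k-2)$, and by~(\ref{pairs}) these arcs contribute at most $CN^{-c_1\lambda}$.

If $k\le t$, extend both ends of $\omega$ by $3t+1$ downward steps. We obtain an arc $\omega'$ of the half plane $\uplat'=\{y>-3t-1\}$. Let $x$ be a multiple of $7t$ in $[7t,N-7t]$. The walk $\omega$ visits $\Lambda_t((x,0))$, so every loop of $\ann((x,0),t)$ meets it. These loops lie in $\uplat'$ but not in $\uplat$, and different values of $x$ give disjoint sets of loops. Therefore
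\[  w_{\uplat'}(\omega')\ge w_\uplat(\omega)\,\exp\Big\{-(6t+2)\,r_\lambda+\lambda c_0\Big(\frac N{7t}-2\Big)\Big\}. \]
The left side sums to at most $1$, by the first bound. So the contribution of these arcs decays faster than any power of $N$.
\end{proof}

\section{The lower bound}\label{lowersect}

In this section $r=r_\lambda$ unless another value is indicated.

\subsection{Connectors}

For $n\ge1$ and $0<\theta\le1$, consider the open diamond
\[  \Diamond^\theta_n=\{(x,y)\in\Z^2:|y|<\theta\min(x,n-x)\}. \]
A {\em connector} of length $n$ and aperture $\theta$ is a walk from $(0,0)$ to $(n,0)$ whose other vertices are in $\Diamond_n^\theta$. We use the same name for its images under lattice symmetries, and we always weight a connector in its own diamond. Let $D^\theta(n)$ be the total weight. The straight walk shows that $D^\theta(n)>0$. When the aperture is not mentioned it is $1$, and we write $D(n)=D^1(n)$. For real $x>0$, let
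\[  \varphi(x)=\max\big(\{1\}\cup\{-\log D(n):1\le n\le\max(x,1)\}\big). \]
Our goal is an upper bound for this nondecreasing function. For integers $h\ge2$ and $1\le s\le h$, put
\[  \Delta(h,s)=\varphi(s)+(h/s)^2\log h . \]
Any fixed power of $h$ is at most $e^{C\Delta(h,s)}$.

\subsection{Exposed walks}

A vertex of a walk is {\em extreme} if it maximizes or minimizes one of the two coordinates over the walk. A walk is {\em exposed} if both of its endpoints are extreme. It is a {\em crossing} if one endpoint minimizes and the other maximizes the same coordinate; the difference of the two values is then its {\em span}. An extreme vertex remains extreme in every subwalk that contains it. Let $U(h)\ge1$ be the free weight of the exposed walks of diameter at most $h$, including the walk with no steps.

\begin{proposition}\label{exposed}
For $h\ge2$ and $1\le s\le h$, we have $U(h)\le e^{C\Delta(h,s)}$.
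\end{proposition}

\begin{proof}
Write $\Delta=\Delta(h,s)$. The endpoints of an exposed walk lie on opposite sides, on the same side, or on adjacent sides of the smallest rectangle that contains it. By symmetry it suffices to treat one orientation in each case. All the walks $\omega,\omega'$ below have diameter at most $h$.

{\em Opposite sides.} Let $\omega$ be an upward crossing of span $k$. Precede it by a vertical connector of length $s$. The result is a bridge of span $k+s$, and it determines both pieces. The diamond of the connector misses $\omega$, and $\omega[s]\subset\uplat$. So gluing,~(\ref{local}), and Lemma~\ref{prefix} give
\[  D(s)\,e^{-C(h/s)^2\log h}\sum_\omega w(\omega)\le1 . \]
Summing over $0\le k\le h$, we see that the crossings have weight at most $e^{C\Delta}$.

{\em The same side.} If both endpoints are leftmost, cut the walk at a rightmost vertex. Both pieces are crossings, so the weight is again at most $e^{C\Delta}$.

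{\em Adjacent sides.} Fix $0\le x_1,y_1\le h$. Let $\mathcal C$ be the set of walks from $(0,0)$ to $(x_1,y_1)$ that stay in $\{x\ge0,\ y\le y_1\}$. Given $\omega,\omega'\in\mathcal C$, concatenate the following five walks:
\begin{itemize}
\item a connector from $(-s,0)$ to $(0,0)$;
\item the walk $\omega$;
\item a connector from $(x_1,y_1)$ to $(x_1,y_1+s)$;
\item the reversal of the mirror image of $\omega'$ in the line $y=y_1+s/2$;
\item a connector from $(0,2y_1+s)$ to $(-s,2y_1+s)$.
\end{itemize}
The three diamonds miss the second and fourth pieces, which are at distance at least $s$ from each other. The mirror line separates the two horizontal diamonds. A point in both the first diamond and the vertical one would satisfy
\[  -x\le|x-x_1|<y-y_1\le y<-x, \]
which is impossible. The same holds for the last diamond by symmetry.

The concatenation is therefore an arc of the half plane $\{x>-s\}$ with fixed endpoints, and it determines the five pieces. We glue, using the diamonds and the $s$-neighborhoods of the second and fourth pieces as domains. By~(\ref{local}) and Proposition~\ref{upper},
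\[  D(s)^3\,e^{-C(h/s)^2\log h}\,w(\mathcal C)^2\le W_{r_\lambda}(2y_1+s)\le1 . \]
It remains to sum over $(x_1,y_1)$.
\end{proof}

\subsection{Crossings at every scale}

We now convert this upper bound into a lower bound.

\begin{lemma}\label{diverge}
The free weight $B(r)$ of all rightward crossings tends to infinity as $r\downarrow r_\lambda$.
\end{lemma}

\begin{proof}
Let $B_k(r)$ be the contribution of span $k$. Cutting any walk at a leftmost vertex and reversing the first part gives two walks that start at a leftmost vertex. Cut such a walk at its last rightmost vertex, cut what remains at its last leftmost vertex, and continue alternately until nothing remains. The pieces are horizontal crossings of alternating direction. From the second piece on, the spans are positive and strictly decreasing. By cutting,
\[  \chi(r)\le\Big[B(r)\prod_{k\ge1}(1+B_k(r))\Big]^2\le B(r)^2e^{2B(r)} , \]
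and the left side tends to infinity.
\end{proof}

\begin{proposition}\label{bootstrap}
For every $h\ge1$, the exposed walks with diameter in $[h,2h]$ have free weight at least $1/(32\,U(h)^3)$ at $r=r_\lambda$.
\end{proposition}

\begin{proof}
Let $U=U(h)$, evaluated at $r_\lambda$. For $r\ge r_\lambda$, let $T(r)$ be the free weight of the exposed walks of diameter at least $h$, and let $T_0(r)$ be the contribution of diameters in $[h,2h]$. We claim that for $r>r_\lambda$,
\begin{equation}\label{boot}
   T(r)\le T_0(r)+T(r)^2\,[U+T(r)]^3 .
\end{equation}

Take an exposed walk of diameter greater than $2h$, and cut it at a minimum and at a maximum of a coordinate that realizes the diameter. The two outer pieces are exposed. The middle piece $\gamma=[\gamma_0,\ldots,\gamma_n]$ is a crossing of span $L>2h$. Let $f(i)$ be the coordinate of $\gamma_i$, translated and if necessary reflected so that $f(0)=0\le f(i)\le L=f(n)$.

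Let $\tau$ be the last time at which $f=h$. Let $\sigma$ be a maximizer of $f$ on $[0,\tau]$, and let $\rho$ be a minimizer of $f$ on $[\sigma,\tau]$. Then $f(\rho)\le h\le f(\sigma)$, and $f>h$ after time $\tau$. It follows that the parts of $\gamma$ on $[0,\sigma]$, $[\sigma,\rho]$, and $[\rho,n]$ are crossings, and that the first and the last have span at least $h$. We have cut the original walk into five exposed pieces, of which the second and fourth have diameter at least $h$. This proves~(\ref{boot}).

The function $T$ is finite and continuous on $(r_\lambda,\infty)$, since it is a power series in $e^{-r}$ dominated by $\chi$. It tends to $0$ as $r\to\infty$. As $r\downarrow r_\lambda$ it tends to infinity, because $T(r)\ge B(r)-U$. So there is an $r>r_\lambda$ with $T(r)=1/(16U^3)$. For this $r$ we have $U+T(r)\le2U$, and the last term of~(\ref{boot}) is at most $T(r)/2$. Therefore $T_0(r_\lambda)\ge T_0(r)\ge1/(32U^3)$.
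\end{proof}

\begin{proposition}\label{link}
For $h\ge2$ and $1\le s\le h$, there is an integer $L\in[2h,7h]$ with the following property. If $R=\{0<x<L,\ |y|<3h\}$, then the walks from $(0,0)$ to $(L,0)$ whose other vertices are in $R$ have $w_R$-weight at least $e^{-C\Delta(h,s)}$.
\end{proposition}

\begin{proof}
Note that $\Delta(2h,s)\le8\Delta(h,s)$. As in the last proof, an exposed walk with diameter in $[h,2h]$ can be cut into three exposed pieces, the middle one being a crossing of span at least $h$. By Propositions~\ref{exposed} and~\ref{bootstrap}, the crossings of span at least $h$ and diameter at most $2h$ have free weight at least
\[  \frac1{32\,U(h)^3\,U(2h)^2}\ge e^{-C\Delta(h,s)} . \]
There are four directions and at most $Ch^2$ endpoints. So for some $(k,y_1)$ with $h\le k\le2h$, the set $\mathcal K$ of rightward crossings from $(0,0)$ to $(k,y_1)$ of diameter at most $2h$ satisfies $w(\mathcal K)\ge e^{-C\Delta(h,s)}$.

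Given $\omega,\omega'\in\mathcal K$, concatenate a connector, $\omega$, a connector, the mirror image of $\omega'$ in the horizontal axis, and a third connector. All three connectors go to the right and have length $s$. We obtain a walk from $(0,0)$ to $(L,0)$, where $L=2k+3s$, and it determines the five pieces. The diamonds and the $s$-neighborhoods of the two crossings lie in $R$. Each diamond misses the other pieces, and the crossings are at distance at least $s$ from each other. By gluing and~(\ref{local}), the total weight is at least $D(s)^3\,w(\mathcal K)^2e^{-C(h/s)^2\log h}$.
\end{proof}

We call the walks of Proposition~\ref{link} {\em links} with parameters $(h,s)$.

\subsection{Closing the induction}

\begin{proposition}\label{diamond}
For each $\theta\in(0,1]$ there is a $C=C(\lambda,\theta)$ such that, for all $n,h\ge1$,
\[  D^\theta(n)\ge\exp\{-\psi(n)^C\} \;\;\;\text{ and }\;\;\; U(h)\le\exp\{\psi(h)^C\}. \]
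\end{proposition}

\begin{proof}
Let $n\ge2$ and $M\ge1$. We build connectors of length $n$ from left to right. Suppose that we have reached $(x,0)$ with $0\le x<n$, and put
\[  d=\min(x,n-x), \;\;\;\;\; h=\lfloor\theta d/20\rfloor . \]
If $h<2$, take one step to the right. Otherwise attach a link with parameters $(h,s)$, where $s=\lceil h/M\rceil$. Its length is at most $7d/20$, so we do not pass $n$. Along the link the half-width of $\Diamond_n^\theta$ is at least $13\theta d/20>3h$, so its rectangle lies in $\Diamond^\theta_n$. The junction points are deterministic, and each rectangle misses all the other pieces.

There are at most $C/\theta$ single steps. A link has length at least $2h\ge\theta d/20$, so at most $C/\theta$ links start with $d$ in any one dyadic interval. For each link, $h/s\le M$ and $s\le\max(1,n/M)$. Gluing and Proposition~\ref{link} now give
\begin{equation}\label{recursion}
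   -\log D^\theta(n)\le C(\lambda,\theta)\,(\log n)\,\big[\varphi(n/M)+M^2\log n\big].
\end{equation}

Take $\theta=1$ and $N\ge16$, and set $M=\psi(N)$. If $K=C(\log N)^2\ge2$ with $C$ large enough, then~(\ref{recursion}) implies
\[  \varphi(x)\le K\,[\varphi(x/M)+M^2], \;\;\;\;\; 0<x\le N . \]
Iterating $j=\lceil\log N/\log M\rceil$ times, we get $\varphi(N)\le K^j\,[\varphi(1)+2M^2]$. Since
\[  j\log K\le C\bigg(\sqrt{\frac{\log N}{\log\log N}}+1\bigg)\log\log N\le C'\log\psi(N), \]
we conclude that $\varphi(N)\le\psi(N)^C$. The bound for general $\theta$ follows from~(\ref{recursion}) with $M=1$. The bound on $U$ follows from Proposition~\ref{exposed} with $s=h$. Small values of $n$ and $h$ are covered by increasing $C$.
\end{proof}

\section{The total mass}

We will use the fact that two perpendicular connectors with a common endpoint have disjoint diamonds.

\begin{proof}[Proof of Theorem~\ref{main}]
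The upper bound at $r_\lambda$ is Proposition~\ref{upper}. For the lower bound, join the points $(0,0)$, $(0,N)$, $(N,N)$, $(N,0)$ in this order by three connectors. Their diamonds are disjoint subsets of $\uplat$. By gluing, $W_{r_\lambda}(N)\ge D(N)^3$, and Proposition~\ref{diamond} applies.

Write $D_r(n)$ for the weight of the connectors of length $n$ at a general value of $r$. Each of them has between $n$ and $n^2$ steps.

Let $r=r_\lambda+\delta$ with $\delta>0$. An arc counted in $W_r(N)$ has at least $N$ steps, so $W_r(N)\le e^{-\delta N}W_{r_\lambda}(N)\le e^{-\delta N}$. For a bound in the other direction, fix $n$ and let $N\ge n$. Go up from $(0,0)$ by a connector of length $n$. Go right by $\lfloor N/n\rfloor$ such connectors and fewer than $n$ single steps, and then go down to $(N,0)$ by one more connector. The diamonds are disjoint and $D_r(n)\ge\exp\{-\psi(n)^C-\delta n^2\}$, so
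\[  \limsup_{N\to\infty}\Big[-\frac1N\log W_r(N)\Big]\le\frac{\psi(n)^C+\delta n^2}{n} . \]
The choice $n=\lceil\delta^{-1/2}\rceil$ gives the stated rate.

Finally, let $r=r_\lambda-\delta$. Then $D_r(n)\ge\exp\{\delta n-\psi(n)^C\}$, so we can fix $n$ with $D_r(n)\ge2$. Join $(0,0)$ to $(-n,1)$ through $(0,1)$, and $(N,0)$ to $(N+n,1)$ through $(N,1)$, by straight segments. Above each of these two points stack $j$ vertical connectors of length $n$, and join the tops of the stacks by a horizontal segment. By gluing, $W_r(N)\ge c\,4^j$, where $c>0$ does not depend on $j$. Hence $W_r(N)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multiple}]
The weight of a tuple is at most the product of the weights of its arcs. So the total mass is at most $\prod_jW_{r_\lambda}(y_j-x_j)$, which gives the upper bound.

For the lower bound, let $Y_j=(k+1-j)N$. Join the points $(x_j,0)$, $(x_j,Y_j)$, $(y_j,Y_j)$, $(y_j,0)$ by three connectors of aperture $\theta=\eps/k$. Any two of these $3k$ segments are either perpendicular with a common endpoint, or at distance at least $\eps N$. Each diamond lies at distance less than $\eps N/2$ from its segment. The diamonds are therefore disjoint subsets of $\uplat$, and the bound follows from gluing and Proposition~\ref{diamond}.
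\end{proof}

\section{Walks with free endpoints}

In this section $\lambda>0$ and $r=r_\lambda$. We first show that cutting a crowded walk increases its weight by a large factor.

\begin{lemma}\label{repel}
Let $\omega=\gamma^1\oplus\cdots\oplus\gamma^p$. Suppose that $k$ of the pieces have diameter at least $t\ge1$, and that the union of these $k$ pieces has diameter less than $2t$. Then
\[  w(\omega)\le C\,e^{-c_2\lambda k^2}\prod_{i=1}^p w(\gamma^i), \]
where $c_2>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $u_i$ be the first vertex of $\gamma^i$. Let $g_i$ be the mass of the loops that avoid $u_i$ and meet both $\gamma^i$ and an earlier piece. Classify the loops counted in $m_{u_1}(\omega)$ according to the first piece that they meet. If this piece is $\gamma^i$, then the loop avoids $u_i$. Hence
\[  m_{u_1}(\omega)\le\sum_{i=1}^p\,[m_{u_i}(\gamma^i)-g_i], \]
and it suffices to show that $\sum_i g_i\ge c_2k^2$ when $k\ge10^4$.

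Call the $k$ given pieces {\em marked}. Each has at least $t$ steps, and together they occupy at most $4t^2$ vertices, so $k\le4t$. Let $\rho$ be the smallest positive integer for which $q=t/(2\rho+1)$ is at most $k/32$. Then $\rho\ge2$, and by minimality $q>k/64$. In particular $q>100$ and $t>6\rho$.

Tile the lattice with the boxes $\Lambda_\rho(v)$, $v\in(2\rho+1)\Z^2$. Each marked piece meets at least $q$ boxes. So there are at least $kq$ pairs $(i,v)$ such that $\gamma^i$ is marked and meets $\Lambda_\rho(v)$. For each $v$, discard the pair with the smallest $i$. This removes at most $(2q+2)^2\le kq/4$ pairs. Also discard the pairs with $u_i\in\Lambda_{3\rho}(v)$, of which there are at most $9k\le kq/4$. At least $kq/2\ge k^2/128$ pairs remain.

For a remaining pair, both $\gamma^i$ and an earlier marked piece meet $\Lambda_\rho(v)$, and both leave $\Lambda_{3\rho}(v)$ because $t>6\rho$. So every loop of $\ann(v,\rho)$ is counted in $g_i$. A loop belongs to $\ann(v,\rho)$ for at most nine centers $v$. By Lemma~\ref{annulus}, $\sum_ig_i\ge c_0k^2/1152$.
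\end{proof}

\begin{proposition}\label{allwalks}
The free weight $S(h)$ of all walks of diameter at most $h$ satisfies $S(h)\le\exp\{\psi(h)^C\}$.
\end{proposition}

\begin{proof}
We may assume that $h\ge2$. Cutting at a leftmost vertex gives $S(h)\le S'(h)^2$, where $S'(h)$ counts only the walks that start at an extreme vertex.

Let $\eta$ be such a walk, with diameter $d\ge1$. Choose a minimum and a maximum of a coordinate that realizes the diameter, and cut $\eta$ at whichever comes later. The first piece is exposed and has diameter exactly $d$. The remainder again starts at an extreme vertex, so we can repeat the procedure. In this way $\eta$ is cut into exposed pieces of nonincreasing positive diameters. Moreover, each piece has the same diameter as the union of itself and all the later pieces.

The pieces with diameter in $[2^j,2^{j+1})$ are therefore consecutive, and their union has diameter less than $2^{j+1}$. We cut $\eta$ between these groups and apply Lemma~\ref{repel} to each group, with $t=2^j$. This gives
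\[  S'(h)\le\prod_{0\le j\le\log_2h}\;\sum_{k\ge0}C\,e^{-c_2\lambda k^2}\,U(h)^k
     \le\exp\big\{C\,(\log h)\,(1+\log U(h))^2\big\}. \]
Proposition~\ref{diamond} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The first statement follows from $1\le c_ne^{-r_\lambda n}\le S(n)$. In the second, monotonicity bounds the mass by $S(N+2)$.

For the third, the square $A$ contains $\Diamond^1_N$, so the normalizing constant of $\Prob_N$ is at least $D(N)$. A $k$-crowded excursion can be cut into $2k+1$ pieces of diameter at most $N$, some possibly with no steps, to which Lemma~\ref{repel} applies. Therefore
\[  \Prob_N\{\omega\text{ is $k$-crowded}\}\le\frac{C\,e^{-c_2\lambda k^2}\,S(N)^{2k+1}}{D(N)} . \]
By Propositions~\ref{diamond} and~\ref{allwalks}, this is at most $e^{-c_2\lambda k^2/2}$ once $k$ exceeds a large enough power of $\psi(N)$.
\end{proof}

\begin{remark}
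The gap between our lower bound and a power law comes from~(\ref{local}). That estimate allows a piece to run along a wall for its whole length, which forces us to use connectors of size $h/M$ at scale $h$. For $\lambda<0$ the difficulty is of a different kind. The loops then make strands attract each other, and the cutting and gluing inequalities are reversed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CC} J.~T. Chayes and L. Chayes. Ornstein-Zernike behavior for self-avoiding walks at all noncritical temperatures. {\em Comm. Math. Phys.} 105 (1986), 221--238.

\bibitem{DGHM} H. Duminil-Copin, S. Ganguly, A. Hammond, and I. Manolescu. Bounding the number of self-avoiding walks: Hammersley-Welsh with polygon insertion. arXiv:1809.00760.

\bibitem{DKY} H. Duminil-Copin, G. Kozma, and A. Yadin. Supercritical self-avoiding walks are space-filling. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 315--326.

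\bibitem{DS} H. Duminil-Copin and S. Smirnov. The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$. {\em Ann. of Math.} 175 (2012), 1653--1665.

\bibitem{HW} J.~M. Hammersley and D.~J.~A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. {\em Quart. J. Math. Oxford} 13 (1962), 108--110.

\bibitem{Hammond} A. Hammond. On self-avoiding polygons and walks: counting, joining and closing. arXiv:1504.05286.

\bibitem{KenL} T. Kennedy and G.~F. Lawler. Lattice effects in the scaling limit of the two-dimensional self-avoiding walk. arXiv:1109.3091.

\bibitem{Kesten} H. Kesten. On the number of self-avoiding walks. {\em J. Math. Phys.} 4 (1963), 960--969.

\bibitem{KL} M.~J. Kozdron and G.~F. Lawler. The configurational measure on mutually avoiding SLE paths. arXiv:math/0605159.

\bibitem{KP} D. Krachun and C. Panagiotis. Quantitative sub-ballisticity of self-avoiding walk on the hexagonal lattice. Preprint, 2023.

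\bibitem{LL} G.~F. Lawler and V. Limic. {\em Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{restriction} G.~F. Lawler, O. Schramm, and W. Werner. Conformal restriction: the chordal case. {\em J. Amer. Math. Soc.} 16 (2003), 917--955.

\bibitem{LSWlerw} G.~F. Lawler, O. Schramm, and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. {\em Ann. Probab.} 32 (2004), 939--995.

\bibitem{Lu} Z. Lu. A power improvement of the Hammersley-Welsh bound for square-lattice self-avoiding walks. arXiv:2612.12470.

\bibitem{Madras} N. Madras. Bounds on the critical exponent of self-avoiding polygons. In {\em Random Walks, Brownian Motion, and Interacting Particle Systems}. Birkh\"auser, 1991.

\bibitem{MS} N. Madras and G. Slade. {\em The Self-Avoiding Walk}. Birkh\"auser, 1993.

\bibitem{McM} B. McMillan. Two inequalities implied by unique decipherability. {\em IRE Trans. Inform. Theory} 2 (1956), 115--116.

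\end{thebibliography}

\end{document}
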